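\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Cov}{Cov}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\allowdisplaybreaks[1]

\begin{document}

\title[The modulus of continuity of Schr\"odinger semigroups]{$\RCD(K,\infty)$ spaces and the modulus of continuity of Schr\"odinger semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

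\begin{abstract}
Let $H$ be the Laplacian of an $\RCD(K,\infty)$ space, let $V$ be a Kato potential, and let $\alpha\in(0,1]$. We prove that $e^{-tH_V}$ maps $L^\infty$ to $C^{0,\alpha}$ if and only if $(H+1)^{-1}V\in C^{0,\alpha}$. This follows from a two-sided, dimension-free comparison of moduli of continuity. If the positive part of $V$ is only locally integrable, H\"older smoothing can still be tested on the constant function $1$. G\"uneysu proved H\"older smoothing for $\alpha$-Kato potentials on $\RCD^*(K,N)$ spaces and expected it to persist for $N=\infty$. We show that it does for $\alpha<1$ and does not for $\alpha=1$, where the optimal modulus is $r\sqrt{\log\log(1/r)}$ and the optimal constant in dimension $N$ has the order $\sqrt N$. We also obtain the probabilistic proof of Lipschitz smoothing for molecules that he asked for.
\end{abstract}

\maketitle

\section{Introduction}

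By a theorem of Kato \cite{Kato}, the eigenfunctions of a multi-particle Schr\"odinger operator with suitable $L^q$-interactions are globally H\"older continuous, and those of a molecule are Lipschitz. Simon \cite[Theorem B.3.5]{Simon} proved a local H\"older estimate for Schr\"odinger semigroups, and G\"uneysu \cite{G} found a global and geometric one. Let $(X,\dd,\m)$ be an $\RCD^*(K,N)$ space with $N<\infty$ and Laplacian $H\geq0$. A potential $V$ lies in the \emph{$\alpha$-Kato class} $\KK^\alpha(X)$ if
$$
\lim_{t\to0+}\sup_{x\in X}\int_0^ts^{-\alpha/2}e^{-sH}|V|(x)\,ds=0,
$$
and $\KK(X):=\KK^0(X)$ is the Kato class. The main theorem of \cite{G} says that, for $\alpha\in(0,1]$ and $V\in\KK^\alpha(X)$, the operator $H_V=H+V$ satisfies
\begin{equation}\label{smooth}
e^{-tH_V}:L^\infty(X)\longrightarrow C^{0,\alpha}(X)\quad\text{for all $t>0$.}
\end{equation}
Two problems are left open there. The theorem is expected to hold for $N=\infty$. Also, the Coulomb potential is not in $\KK^1$, and a probabilistic proof of Lipschitz smoothing for molecules is asked for. Both belong to a more general question:\vspace{2mm}

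\emph{Exactly which potentials satisfy \eqref{smooth}, and does the dimension play a role?}\vspace{2mm}

We answer it for all Kato potentials on all $\RCD(K,\infty)$ spaces. Put
$$
\osc_rf:=\sup_{\dd(x,y)\leq r}|f(x)-f(y)|,\qquad U:=(H+1)^{-1}V.
$$
Our main result (Theorem \ref{main} and Corollary \ref{cor}) gives, for all $r,t>0$,
$$
A^{-1}(r+\osc_rU)\ \leq\ r+\sup_{\|\Phi\|_\infty\leq1}\osc_r\big(e^{-tH_V}\Phi\big)\ \leq\ A\,(r+\osc_rU),
$$
where $A$ depends only on $K$, $t$ and the rate of convergence in the Kato condition. In particular, for $V\in\KK(X)$ of arbitrary sign and every $\alpha\in(0,1]$,
$$
\text{\eqref{smooth} holds}\quad\Longleftrightarrow\quad (H+1)^{-1}V\in C^{0,\alpha}(X).
$$
This linear criterion fails for the harmonic oscillator. Nevertheless, if $V_-\in\KK(X)$ and $V_+$ is only locally integrable, then \eqref{smooth} holds if and only if $e^{-tH_V}1\in C^{0,\alpha}(X)$ for all $t>0$, again with a dimension-free estimate (Theorem \ref{T1}).\vspace{1mm}

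The criterion settles the first problem (Theorems \ref{upper} and \ref{lower}). For $\alpha<1$, the theorem of \cite{G} holds on $\RCD(K,\infty)$ spaces, and under a weaker condition which admits critical potentials such as $|x|^{\alpha-2}$ on $\IR^3$. For $\alpha=1$ it fails, already on a weighted plane. Potentials in $\KK^1(X)$ give the modulus of continuity
$$
r\sqrt{\log\log(1/r)},
$$
and in general no better one. For $N<\infty$ they do give Lipschitz smoothing, with a constant whose optimal order is $\sqrt N$. This corrects the $N$-independent constant stated in \cite{G} for $\alpha=1$ (Remark \ref{corr}).\vspace{1mm}

As for the second problem, a molecular potential is the Laplacian of a Lipschitz function, so the criterion applies with $\alpha=1$ (Section \ref{mol}). The conclusion is classical, and this way of writing the potential is the basis of the analytic regularity theory in \cite{HHS,FHHS}. The proof obtained here is a martingale argument.\vspace{1mm}

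Let us mention other related work. Sufficient conditions of $\alpha$-Kato type are known for magnetic \cite{FG} and nonlocal \cite{GKS} operators on $\IR^N$. Morrey conditions for the local H\"older continuity of solutions of elliptic equations, and their necessity, were studied for instance in \cite{VZ}; Theorem \ref{upper} a) is a global counterpart of such results. Testing on the function $1$ is used in \cite{MSTZ} for H\"older spaces adapted to nonnegative reverse H\"older potentials, and in \cite{HL} to find sharp conditions for nonnegative potentials on the line. We know of no earlier characterization of \eqref{smooth} for signed Kato potentials, even on $\IR^N$.\vspace{1mm}

A few words on the proof. In infinite dimensions Brownian motion can travel far in a short time, so the regularity of $f$ does not control $e^{-tH}f-f$ uniformly. It does control the variance of $f$ along Brownian motion. The key step (Proposition \ref{var}) transfers such variance bounds to Feynman--Kac martingales, by comparison with the solution of a discrete double obstacle problem. The remaining tools are standard: Doob's transform and a dyadic decomposition in time.

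\section{Oscillations along diffusions}

Throughout, $X\equiv(X,\dd,\m)$ is an $\RCD(K,\infty)$ space with full support \cite{AGS1,AGMR}; in particular, it is a complete separable length space. Functions are real-valued and Borel. We put $K_-:=\max(-K,0)$ and $[f]_\alpha:=\sup_{r>0}r^{-\alpha}\osc_rf$, and $C^{0,\alpha}(X)$ consists of the bounded $f$ with $[f]_\alpha<\infty$. The letter $C$ denotes \emph{absolute} constants, and $a\lesssim b$ means $a\leq Cb$.

The heat semigroup $P_t=e^{-tH}$ is given by probability kernels $P_t(x,\cdot)\ll\m$, defined for all $x\in X$ and $t>0$. Let $F_K(t):=(K/(e^{2Kt}-1))^{1/2}$ and $F_0(t):=(2t)^{-1/2}$, so that $F_K(t)\lesssim t^{-1/2}$ if $K_-t\leq1$. For bounded $f$ one has \cite[Corollary 2.3, Theorems 3.17 and 4.17]{AGS2}
\begin{equation}\label{heat}
[P_tf]_1\leq e^{-Kt}[f]_1,\quad [P_tf]_1\leq F_K(t)\|f\|_\infty,\quad P_t(f^2)-(P_tf)^2\leq2te^{2K_-t}[f]_1^2 .
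\end{equation}
Wang's Harnack inequality holds as well \cite[Theorem 3.1]{Li}: for bounded $f\geq0$ and $p>1$,
\begin{equation}\label{wang}
(P_tf(x))^p\leq P_t(f^p)(y)\exp\Big(\frac{p\,F_K(t)^2\dd(x,y)^2}{2(p-1)}\Big).
\end{equation}

The Cheeger form is conservative, strongly local and quasi-regular \cite{Sav}, so there is a Brownian motion with continuous paths for every initial law $\ll\m$ \cite{MR}. Start it at time $\varepsilon$ with law $P_\varepsilon(x,\cdot)$ and let $\varepsilon\to0$. Kolmogorov's extension theorem gives, for \emph{every} $x$, a law $\IP^x$ on $C((0,\infty),X)$ under which the coordinate process $B$, with $B_0:=x$, is Markov with semigroup $P_t$. We do not need continuity of $B$ at $0$. Blumenthal's zero-one law holds with its usual proof, because \eqref{heat} gives $P_{t-s}f(B_s)\to P_tf(x)$ in $L^2(\IP^x)$ as $s\to0$, for all bounded $f$. We write $\IE^x$, $\Cov^x$ and $\sd^x$ for expectation, covariance and standard deviation, and $\|\cdot\|_2$ for the norm of $L^2(\IP^x)$.

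Part b) of the next lemma is a form of Hamilton's gradient estimate \cite{Ham}. It involves the increasing function $L(a):=a\sqrt{\log(e/a)}$ on $[0,1]$.

\begin{Lemma}\label{basic}
Let $r,h>0$ with $K_-h\leq1$ and $\theta:=r/\sqrt h\leq2$.\\
a) If $f$ is bounded and $\osc_rf\leq\delta$, there is a function $\ell$ with $[\ell]_1\leq\delta/r$ and $\ell\leq f\leq\ell+\delta$. Moreover, $\sd^xf(B_h)\lesssim\delta/\theta$ for all $x$.\\
b) If $0\leq g\leq1$ and $\dd(x,y)\leq r$, then
$$
|P_hg(x)-P_hg(y)|\lesssim\theta\,L\big(\max(P_hg(x),P_hg(y))\big).
$$
\end{Lemma}

\begin{proof}
a) In a length space, $|f(x)-f(y)|\leq\delta(1+\dd(x,y)/r)$. Hence we can take $\ell(x):=\inf_y(f(y)+\delta\dd(x,y)/r)$. By \eqref{heat}, $\sd^xf(B_h)\lesssim\delta+\sqrt h\,\delta/r\lesssim\delta/\theta$.

b) Assume $a:=P_hg(x)>P_hg(y)$ and put $k:=F_K(h)r/\sqrt2\lesssim\theta$. Using $g^p\leq g$ in \eqref{wang} and optimizing in $p$, we get $P_hg(y)\geq a\exp(-2k\sqrt{\log(1/a)}-k^2)$. Now use $1-e^{-v}\leq v$.
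\end{proof}

The following estimate is the heart of the paper. It assumes no regularity of $w_s$ in $s$.

\begin{Proposition}\label{var}
Let $K_-h\leq1$, $\theta:=r/\sqrt h\leq2$ and $x\in X$. Let $(w_s)_{0\leq s\leq h}$ be uniformly bounded functions with $\osc_rw_s\leq\delta$. Let $Y\geq0$ be a continuous adapted process with $Y_0=1$, whose total variation $T$ on $[0,h]$ satisfies $\|T\|_2\leq\gamma\leq3$. If $M_s:=Y_sw_s(B_s)$ is a $\IP^x$-martingale, then
$$
\sd^xM_h\lesssim\sqrt{\gamma\delta|w_0(x)|}+\delta/\theta .
$$
\end{Proposition}

\begin{proof}
Let $\tau:=h/n$, and let the index $i\in\{0,\dots,n\}$ stand for the time $i\tau$. Choose $\ell_i\leq w_i\leq\ell_i+\delta$ as in Lemma \ref{basic} a), and define backwards
$$
g_n:=\ell_n,\qquad g_i:=\min\big(\max(P_\tau g_{i+1},\ell_i),\,\ell_i+\delta\big).
$$
Then $|w_i-g_i|\leq\delta$, and $[g_i]_1\leq e^{K_-(n-i)\tau}\delta/r\leq e\delta/r$ by \eqref{heat} and induction. Where $g_i>P_\tau g_{i+1}$ we have $g_i=\ell_i\leq w_i$, and where $g_i<P_\tau g_{i+1}$ we have $g_i=\ell_i+\delta\geq w_i$. Thus
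\begin{equation}\label{sign}
(w_i-g_i)(g_i-P_\tau g_{i+1})\geq0 .
\end{equation}
Put
\begin{align*}
W_i&:=Y_i\,(w_i-g_i)(B_i),& \beta_i&:=Y_i\,(g_i-P_\tau g_{i+1})(B_i),\\
\xi_i&:=(Y_{i+1}-Y_i)\,g_{i+1}(B_{i+1}),& \mu_i&:=Y_i\,\big(g_{i+1}(B_{i+1})-P_\tau g_{i+1}(B_i)\big).
\end{align*}
Then
$$
W_{i+1}+\xi_i=(W_i+\beta_i)+(M_{i+1}-M_i-\mu_i).
$$
The last bracket is a martingale difference, and $W_i\beta_i\geq0$ by \eqref{sign}. Squaring, taking expectations and summing over $i$ gives
\begin{equation}\label{sum}
\sum_i\IE^x(M_{i+1}-M_i-\mu_i)^2\leq\IE^xW_n^2+2\sum_i\IE^x|W_{i+1}\xi_i|+\sum_i\IE^x\xi_i^2 .
\end{equation}
As $Y\leq1+T$, we have $\IE^xW_n^2\lesssim\delta^2$, and $\sum_i\IE^x\mu_i^2\lesssim h\delta^2/r^2$ by \eqref{heat}. The $g_i$ are bounded uniformly in $i$ and $n$, and $\sum_i(Y_{i+1}-Y_i)^2\leq T\max_i|Y_{i+1}-Y_i|\leq T^2$. So the last sum in \eqref{sum} tends to $0$ as $n\to\infty$, by continuity of $Y$ and dominated convergence. Finally,
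$$
|W_{i+1}\xi_i|\leq\delta\big(|M_{i+1}|+\delta Y_{i+1}\big)|Y_{i+1}-Y_i|.
$$
Since $|M|$ is a submartingale, it follows that
$$
\sum_i\IE^x|W_{i+1}\xi_i|\leq\delta\,\IE^x\big[|M_h|T\big]+\delta^2\,\IE^x\big[(1+T)T\big]\lesssim\gamma\delta\|M_h\|_2+\delta^2 .
$$
Now $(\sd^xM_h)^2=\sum_i\IE^x(M_{i+1}-M_i)^2$, so letting $n\to\infty$ yields
$$
(\sd^xM_h)^2\lesssim\gamma\delta\big(|w_0(x)|+\sd^xM_h\big)+\delta^2/\theta^2 .
$$
The claim follows from Young's inequality.
\end{proof}

For a family $(f_b)$ of bounded functions, we measure the failure of the heat equation by
$$
D_hf_b:=f_b-P_hf_{b-h}.
$$
Given $r,s>0$ with $r^2<s/2$, put $h_j:=2^{-j}s$ and $\theta_j:=r/\sqrt{h_j}$, and let $J$ be the first index with $h_J\leq r^2$. Then $J\geq2$, $1\leq\theta_J<\sqrt2$, and by telescoping
\begin{equation}\label{tele}
f_s=P_{s/2}f_{s/2}+D_{h_J}f_s+\sum_{j=2}^JP_{h_j}D_{h_j}f_{s-h_j}.
\end{equation}
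Only times in $[s/2,s]$ occur here. Summing geometric series, we have for all $\eta>0$
\begin{equation}\label{geo}
\sum_{j\leq J}G_\eta(\theta_j)\lesssim1,\qquad\text{where }\ G_\eta(\theta):=\sqrt\theta+\sqrt{\min(\theta/\eta,\eta/\theta)} .
\end{equation}

\begin{Lemma}\label{dyadic}
Let $K_-s\leq1$, $r,\eta>0$ and $\Lambda\geq0$. Assume $\|D_hf_b\|_\infty\leq\Lambda G_\eta(\theta)/\theta$ whenever
\begin{equation}\label{range}
s/2\leq b-h<b\leq s,\qquad\theta:=r/\sqrt h\leq2 .
\end{equation}
Then $\osc_rf_s\lesssim\Lambda+rs^{-1/2}\sup_{s/2\leq b\leq s}\|f_b\|_\infty$.
\end{Lemma}

\begin{proof}
This is trivial if $r^2\geq s/2$. Otherwise combine \eqref{tele} and \eqref{geo} with the bound $\osc_rP_hg\lesssim rh^{-1/2}\|g\|_\infty$ from \eqref{heat}.
\end{proof}

\section{Schr\"odinger semigroups on $\RCD(K,\infty)$ spaces}

\begin{Definition}
For $V:X\to\IR$ put $\kappa_V(t):=\sup_x\int_0^tP_s|V|(x)\,ds$, so that $V\in\KK(X)$ means $\kappa_V(0+)=0$. For $V\in\KK(X)$ we set
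$$
u_t:=\int_0^tP_sV\,ds,\qquad U:=(H+1)^{-1}V:=\int_0^\infty e^{-s}P_sV\,ds=\int_0^\infty e^{-s}u_s\,ds .
$$
We call $V$ \emph{Kato decomposable} if $V_-\in\KK(X)$ and if $V_+$ is in $\KK(X)$ or is integrable in a neighbourhood of each point.
\end{Definition}

The function $\kappa_V$ is subadditive. For $0<s<t$ we have $u_t-u_s=P_su_{t-s}$, so
\begin{equation}\label{ut}
[u_t-u_s]_1\leq F_K(s)\kappa_V(t).
\end{equation}
By integration, $U-u_t$ is Lipschitz, with a constant depending only on $K$, $t$ and $\kappa_V(t)$. We shall repeatedly use Khashminskii's inequality, a consequence of the Markov property:
\begin{equation}\label{kh}
\IE^x\Big(\int_0^t|V(B_s)|\,ds\Big)^n\leq n!\,\kappa_V(t)^n .
\end{equation}

For Kato decomposable $V$ and $\Phi\in L^\infty(X)$ put
$$
a_t:=\int_0^tV(B_s)\,ds,\qquad P^V_t\Phi(x):=\IE^x\big[e^{-a_t}\Phi(B_t)\big].
$$
This is a semigroup on $L^\infty(X)$, and by \eqref{kh} its norm is bounded on compact time intervals in terms of $\kappa_{V_-}$. By the Feynman--Kac formula it agrees on $L^2\cap L^\infty$ with the semigroup of the form sum $H_V$ (see \cite{AM}). As in \cite{G}, we take it as the pointwise definition of $e^{-tH_V}$ on $L^\infty(X)$.

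We need one observation on $a_t$. If $V_+$ is integrable on an open set $O$, then $\int_0^t(1_OV_+)(B_s)ds$ is $\IP^x$-a.s.\ finite for a.e.\ $x$, by invariance of $\m$. Cover $X$ by countably many such sets, and use $P_\varepsilon(x,\cdot)\ll\m$ and the compactness of $B([\varepsilon,t])$. This shows that $\int_\varepsilon^tV_+(B_s)ds<\infty$ $\IP^x$-a.s.\ for every $x$ and $\varepsilon>0$. By the zero-one law, for each $x$ either $a$ is a.s.\ finite and continuous on $[0,\infty)$, or a.s.\ $a_t=+\infty$ for all $t>0$. For $V\in\KK(X)$ the first case always occurs.

\begin{Lemma}\label{fk}
Let $V$ be Kato decomposable, $K_-t\leq1$ and $\kappa_{V_-}(t)\leq1/4$. Let $0<h\leq b\leq t$, $\theta:=r/\sqrt h\leq2$ and $x\in X$.\\
a) Let $\psi_s:=P_s^V\Psi$ with $0\leq\Psi\in L^\infty(X)$. If $\osc_r\psi_s\leq\delta$ for all $s\in[b-h,b]$, then
$$
\sd^x\big(e^{-a_h}\psi_{b-h}(B_h)\big)\lesssim\sqrt{\min(1,\kappa_V(t))\,\delta\,\psi_b(x)}+\delta/\theta .
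$$
b) If $V\in\KK(X)$ and $\osc_ru_s\leq\delta$ for all $s\in[b-h,b]$, then $\sd^xa_h\lesssim\sqrt{\kappa_V(t)\delta}+\delta/\theta$.
\end{Lemma}

\begin{proof}
a) We may assume that $a$ is finite, since otherwise the left side is $0$. We apply Proposition \ref{var} to $Y=e^{-a}$ and $w_s=\psi_{b-s}$; the martingale property is the Markov property. Put $a^-_h:=\int_0^hV_-(B_s)ds$. From $|V|=V+2V_-$ we get
$$
T=\int_0^he^{-a_s}|V(B_s)|\,ds\leq1-e^{-a_h}+2(e^{a_h^-}-1)\leq2e^{a_h^-},
$$
and $\IE^xe^{2a_h^-}\leq2$ by \eqref{kh}. So $\|T\|_2\leq3$. Also $T\leq\exp(\int_0^h|V(B_s)|ds)-1$, so \eqref{kh} gives $\|T\|_2\leq3\kappa_V(t)$ if $\kappa_V(t)\leq1/4$. Hence we can take $\gamma=\min(3,12\kappa_V(t))$.

b) Apply a) to $\tau V$ and $\Psi=1$, divide by $\tau$, and let $\tau\to0+$. By \eqref{kh}, $P_s^{\tau V}1=1-\tau u_s+O(\tau^2)$ uniformly on $[0,t]\times X$, and
$$
\tau^{-1}\big(1-e^{-\tau a_h}P^{\tau V}_{b-h}1(B_h)\big)\longrightarrow a_h+u_{b-h}(B_h)\quad\text{in $L^2(\IP^x)$.}
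$$
This proves the bound for $a_h+u_{b-h}(B_h)$. Lemma \ref{basic} a) gives it for $u_{b-h}(B_h)$.
\end{proof}

When $r$ and $t$ are fixed, we write, for a uniformly bounded family $f=(f_s)_{0<s\leq t}$,
$$
\rho:=r/\sqrt t,\qquad S(f):=\sup_{0<s\leq t}\sqrt{s/t}\,\osc_rf_s<\infty .
$$
Note that $\osc_rf_b\leq\sqrt{2t/s}\,S(f)$ for $s/2\leq b\leq s\leq t$. We can now prove the main result.

\begin{Theorem}\label{main}
There is an absolute constant $c\in(0,1/4]$ with the following property. Let $V\in\KK(X)$, and let $t>0$ satisfy $K_-t\leq1$ and $\kappa:=\kappa_V(t)\leq c$. Let $r>0$, $\|\Phi\|_\infty\leq1$ and
$$
\omega:=\osc_ru_t+\kappa\,r/\sqrt t .
$$
Then
\begin{itemize}
\item[a)] $\osc_r(P_t^V\Phi-P_t\Phi)\lesssim\omega\lesssim\osc_r(P^V_t1)+\kappa\,r/\sqrt t$,
\item[b)] $\osc_r(u_t+\log P^V_t1)\lesssim\kappa\,\omega$,
\item[c)] $\osc_r(e^{u_t}P_t^V\Phi)\lesssim\kappa\,\omega+r/\sqrt t$.
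\end{itemize}
\end{Theorem}

Part c) says that the factor $e^{-u_t}$ carries the leading singularity of every solution, as the Jastrow factor does for molecules \cite{HHS,FHHS}.

\begin{proof}
We may assume $\kappa>0$. By \eqref{ut}, $S(u)\lesssim\omega$.

\emph{Step 1: the function $1$.} Put $\psi_s:=P_s^V1$ and $w_s:=u_s+\log\psi_s$. By \eqref{kh}, $|\psi_s-1+u_s|\leq2\kappa^2$ for $s\leq t$. Hence $1/2\leq\psi_s\leq3/2$ and $|w_s|\lesssim\kappa^2$. Fix $s\leq t$ and put
$$
\delta:=\sqrt{2t/s}\,\big(\omega+S(u)+S(\psi)\big).
$$
For $b,h,\theta$ as in \eqref{range} let $M:=e^{-a_h}\psi_{b-h}(B_h)$, so that $\IE^xM=\psi_b(x)$. By \eqref{kh}, $\|M-1\|_2+\|\log M\|_2\lesssim\kappa$. Together with both parts of Lemma \ref{fk}, and Lemma \ref{basic} a) applied to $\log\psi_{b-h}$, this gives
\begin{equation}\label{sdM}
\sd^xM+\sd^x\log M\lesssim\sqrt{\kappa\delta}+\min(\kappa,\delta/\theta)=\sqrt{\kappa\delta/\theta}\;G_{\delta/\kappa}(\theta).
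\end{equation}
As $D_hu_b(x)=\IE^xa_h$, we have
$$
D_hw_b(x)=\log\IE^xM-\IE^x\log M .
$$
Jensen's inequality for $\log v$ and for $v\log v$ shows that this lies between $0$ and $\Cov^x(M,\log M)/\IE^xM$. Since $G_{\delta/\kappa}(\theta)\leq3$, \eqref{sdM} yields $\|D_hw_b\|_\infty\lesssim\kappa\delta\,G_{\delta/\kappa}(\theta)/\theta$. By Lemma \ref{dyadic}, $\osc_rw_s\lesssim\kappa\delta+\kappa^2r/\sqrt s$, and therefore
$$
S(w)\lesssim\kappa\,(\omega+S(\psi)).
$$
On the other hand, $\psi=e^{w-u}$ gives $S(\psi)\lesssim S(w)+\omega$. All these quantities are finite, so for small $c$ we obtain
\begin{equation}\label{step1}
S(\psi)\lesssim\omega,\qquad S(w)\lesssim\kappa\,\omega .
\end{equation}
This proves b). It also gives $\osc_ru_t\leq2\osc_r\psi_t+C\kappa\omega$, which implies the second inequality in a) if $c$ is small.

\emph{Step 2: general $\Phi$.} Put $f_s:=P_s^V\Phi/\psi_s$ and $g_s:=f_s-P_s\Phi$. Then $|f_s|\leq1$. The Markov property gives $\psi_b(x)f_b(x)=\IE^x[Mf_{b-h}(B_h)]$, that is,
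\begin{equation}\label{cov}
\psi_b(x)\,D_hf_b(x)=\Cov^x\big(M,f_{b-h}(B_h)\big)\qquad(0<h\leq b\leq t).
\end{equation}
The choice $h=b$ shows that $|g_b|\lesssim\kappa$. Now let \eqref{range} hold and put $\varepsilon:=\sqrt{2t/s}\,S(f)$. By Lemma \ref{basic} a), $\sd^xf_{b-h}(B_h)\lesssim\min(1,\varepsilon/\theta)\leq\sqrt{\varepsilon/\theta}$. So \eqref{sdM} and \eqref{cov} give
$$
\|D_hg_b\|_\infty=\|D_hf_b\|_\infty\lesssim\sqrt{\kappa\delta\varepsilon}\;G_{\delta/\kappa}(\theta)/\theta .
$$
Lemma \ref{dyadic} and \eqref{step1} imply $S(g)\lesssim\sqrt{\kappa\omega S(f)}+\kappa\rho$. Since $S(f)\lesssim\rho+S(g)$ by \eqref{heat}, and $\kappa\rho\leq\omega$, we conclude that
$$
S(f)\lesssim\rho+\kappa\omega,\qquad S(g)\lesssim\omega .
$$
Now c) follows from $e^{u_t}P_t^V\Phi=e^{w_t}f_t$. The first inequality in a) follows from $P_t^V\Phi-P_t\Phi=(\psi_t-1)f_t+g_t$ and $|\psi_t-1|\lesssim\kappa$.
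\end{proof}

\begin{Corollary}\label{cor}
Let $V\in\KK(X)$ and $\alpha\in(0,1]$.\\
a) For every $t>0$ there is $A<\infty$, depending only on $K$, $t$ and the function $\kappa_V$, such that for all $r>0$ and $\|\Phi\|_\infty\leq1$,
$$
\osc_r(P_t^V\Phi)\leq A\,(r+\osc_rU),\qquad \osc_rU\leq A\,\big(r+\osc_r(P_t^V1)\big).
$$
b) The following are equivalent:
\begin{itemize}
\item[i)] $(H+1)^{-1}V\in C^{0,\alpha}(X)$;
\item[ii)] $e^{-tH_V}:L^\infty(X)\to C^{0,\alpha}(X)$ is bounded for all $t>0$;
\item[iii)] $e^{-tH_V}1\in C^{0,\alpha}(X)$ for some $t>0$.
\end{itemize}
If $K_-t\leq1$ and $\kappa_V(t)\leq c$, then
\begin{equation}\label{holder}
[e^{-tH_V}\Phi]_\alpha\leq\Big(2^{1-\alpha}F_K(t)^\alpha+C[u_t]_\alpha+C\kappa_V(t)t^{-\alpha/2}\Big)\|\Phi\|_\infty .
\end{equation}
c) Every bounded eigenfunction $\Psi$ of $H_V$ has a version with $\osc_r\Psi=O(r+\osc_rU)$. If $\inf\Psi>0$, then also $\osc_rU=O(r+\osc_r\Psi)$.
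\end{Corollary}

\begin{proof}
Write $\phi:=P_t^V\Phi=P_s^V(P^V_{t-s}\Phi)$, with $s\leq t$ so small that Theorem \ref{main} applies at time $s$. As $U-u_s$ is Lipschitz, Theorem \ref{main} a) gives the first inequality in a).

Now assume $\inf\Phi>0$. Then $\phi\geq e^{-\kappa_V(t)}\inf\Phi$ by Jensen's inequality. From $u_s=\log(e^{u_s}\phi)-\log\phi$ and Theorem \ref{main} c) we get
$$
\osc_ru_s\leq A'\big(\kappa_V(s)\osc_ru_s+r/\sqrt s+\osc_r\phi\big),
$$
where $A'$ depends only on $t$, $\kappa_V$ and $\inf\Phi$. Choosing $s$ with $A'\kappa_V(s)\leq1/2$ gives $\osc_rU\leq A(r+\osc_r\phi)$. This proves a), and hence the equivalences in b). It also proves c), since $\Psi$ is a constant multiple of $P^V_t\Psi$.

For \eqref{holder} let $\|\Phi\|_\infty\leq1$. Then $\osc_rP_t\Phi\leq\min(2,F_K(t)r)\leq2^{1-\alpha}F_K(t)^\alpha r^\alpha$. To estimate $P_t^V\Phi-P_t\Phi$, use Theorem \ref{main} a) if $r\leq\sqrt t$, and $|P_t^V\Phi-P_t\Phi|\lesssim\kappa_V(t)$ if $r>\sqrt t$.
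\end{proof}

For $V(x)=x^2$ on $\IR$ the semigroup is Lipschitz smoothing by Mehler's formula, while $(H+1)^{-1}V=x^2+2$. So condition i) is not necessary for Kato decomposable potentials. Testing on the function $1$, however, remains possible.

\begin{Theorem}\label{T1}
Let $V$ be Kato decomposable.\\
a) If $K_-t\leq1$, $\kappa_{V_-}(t)\leq1/4$ and $|\Phi|\leq\Psi\leq1$, then for all $r>0$,
$$
\osc_r(P_t^V\Phi)\lesssim\sup_{0<s\leq t}\sqrt{s/t}\,\osc_r(P_s^V\Psi)+r/\sqrt t .
$$
b) Let $\alpha\in(0,1]$. Then $e^{-tH_V}:L^\infty(X)\to C^{0,\alpha}(X)$ is bounded for all $t>0$ if and only if $e^{-tH_V}1\in C^{0,\alpha}(X)$ for all $t>0$.
\end{Theorem}

\begin{proof}
a) Put $\psi_s:=P_s^V\Psi$, $\phi_s:=P_s^V\Phi$ and $f_s:=\phi_s/\psi_s$, with $0/0:=0$. Then $|\phi_s|\leq\psi_s\leq2$, $|f_s|\leq1$, and \eqref{cov} holds with $M=e^{-a_h}\psi_{b-h}(B_h)$. Fix $s\leq t$ and put
$$
\delta:=\sqrt{2t/s}\,(S(\psi)+\rho),\qquad\varepsilon:=\delta+\sqrt{2t/s}\,S(\phi).
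$$
It suffices to show
\begin{equation}\label{goal}
|\phi_s(x)-\phi_s(y)|\lesssim\sqrt{\delta\varepsilon}\quad\text{if $\dd(x,y)\leq r$.}
\end{equation}
Indeed, this gives $S(\phi)^2\lesssim(S(\psi)+\rho)(S(\psi)+\rho+S(\phi))$, and so $S(\phi)\lesssim S(\psi)+\rho$.

Assume $\lambda:=\psi_s(x)\leq\psi_s(y)$. The left side of \eqref{goal} is at most $\min(4,2\lambda+\delta)$, and $\delta\geq\sqrt{2/s}\,r$. So we may assume $r^2<s/2$ and $\lambda>\delta$. Put $\eta:=\delta/\lambda$ and $\zeta:=\varepsilon/\lambda\geq\eta$, and let $b,h,\theta$ satisfy \eqref{range}.

\emph{Step 1: where $\psi$ is not small.} Let $z\in X$ and $\sigma:=\sd^z\psi_{b-h}(B_h)\lesssim\delta/\theta$. By Cauchy--Schwarz and $\IE^ze^{-2a_h}\leq2$,
\begin{equation}\label{mean}
\psi_b(z)\leq\sqrt2\,(\bar\psi+\sigma),\qquad\text{where }\bar\psi:=P_h\psi_{b-h}(z).
\end{equation}
The identity $\bar\psi f_{b-h}=\phi_{b-h}+(\bar\psi-\psi_{b-h})f_{b-h}$ and Lemma \ref{basic} a) give $\bar\psi\,\sd^zf_{b-h}(B_h)\lesssim\varepsilon/\theta$. As $|f_{b-h}|\leq1$, \eqref{mean} allows us to replace $\bar\psi$ by $\psi_b(z)$ in this bound. If $\psi_b(z)\geq\lambda/4$, then \eqref{cov} and Lemma \ref{fk} a) therefore give
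$$
|D_hf_b(z)|\lesssim(\sqrt\eta+\eta/\theta)\min(1,\zeta/\theta)\leq(\sqrt\eta+\eta/\theta)\sqrt{\zeta/\theta}.
$$
Using this for $\theta\geq\eta$, and $|D_hf_b|\leq2$ for $\theta<\eta$, we obtain
\begin{equation}\label{good}
|D_hf_b|\lesssim\sqrt{\eta\zeta}\;G_\eta(\theta)/\theta\quad\text{on }\{\psi_b\geq\lambda/4\}.
\end{equation}

\emph{Step 2: where $\psi$ is small.} Let $h=h_j$ and $\theta=\theta_j$ with $2\leq j\leq J$, and let $E_j:=\{\psi_{s-h}<\lambda/4\}$. Apply \eqref{mean} with $b=s$ and $z\in\{x,y\}$. If $\sigma\leq\lambda/5$, then $\bar\psi\geq\lambda/2$, and Chebyshev's inequality gives $P_h1_{E_j}(z)\leq16\sigma^2/\lambda^2$. In all cases, therefore,
$$
P_h1_{E_j}(z)\leq\min(1,25\sigma^2/\lambda^2)\lesssim\min(1,\eta/\theta)^2 .
$$
Apply Lemma \ref{basic} b) to the positive and negative parts of $g:=\frac121_{E_j}D_hf_{s-h}$. Since $L(a)\lesssim a^{3/4}$,
\begin{equation}\label{bad}
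|P_hg(x)-P_hg(y)|\lesssim\theta\min(1,\eta/\theta)^{3/2}\leq\eta\,G_\eta(\theta).
\end{equation}

\emph{Step 3: summation.} Evaluate \eqref{tele} at $x$ and at $y$. The term $D_{h_J}f_s$ is bounded at both points by \eqref{good}. In the $j$-th summand we use \eqref{bad} on $E_j$, and \eqref{good} with \eqref{heat} on its complement. By \eqref{geo}, $|f_s(x)-f_s(y)|\lesssim\sqrt{\eta\zeta}+r/\sqrt s$. Now \eqref{goal} follows from $|\phi_s(x)-\phi_s(y)|\leq\lambda|f_s(x)-f_s(y)|+\delta$ and $\lambda\leq2$.

b) Only the `if' part needs a proof. By dominated convergence, $s\mapsto P_s^V1(x)$ is continuous on $(0,\infty)$, so $s\mapsto[P_s^V1]_\alpha$ is lower semicontinuous. It is finite, so by Baire's theorem it is bounded on some interval $[s_0,s_0+\tau]\subset(0,t)$. We may shrink $\tau$ until a) applies at time $\tau$. For $\|\Phi\|_\infty\leq1$, apply a) to the pair $|P^V_{s_0}\Phi|\leq P^V_{s_0}1$, multiplied by a suitable constant. This shows that $P^V_{s_0+\tau}:L^\infty(X)\to C^{0,\alpha}(X)$ is bounded, and hence so is $P_t^V$.
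\end{proof}

\section{The $\alpha$-Kato classes}

By Corollary \ref{cor} and \eqref{ut}, the smoothing properties of $e^{-tH_V}$ for $V\in\KK^\alpha(X)$ are determined by the modulus of continuity of $u_1$. After multiplying $\dd$ by a constant, we can and do assume $K\geq-1$. The class $\KK^1(X)$ is a Banach space under the norm
$$
\|V\|_*:=\sup_x\int_0^1s^{-1/2}P_s|V|(x)\,ds,
$$
since absolutely convergent series converge in it, by monotone convergence.

\begin{Theorem}\label{upper}
a) Let $\alpha\in(0,1)$. If
\begin{equation}\label{morrey}
\kappa_V(s)\leq A\,s^{\alpha/2}\quad\text{for all $0<s\leq1$,}
\end{equation}
then $[u_1]_\alpha\lesssim A/(1-\alpha)$, and \eqref{smooth} holds. Every $V\in\KK^\alpha(X)$ satisfies \eqref{morrey} for some $A$. Conversely, if $X$ is $\RCD^*(K,N)$ with $N<\infty$ and $V\in\KK(X)$ does not change sign, then \eqref{smooth} implies \eqref{morrey} for some $A$.\\
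b) For $V\in\KK^1(X)$ and $r\leq1/16$ one has $\osc_ru_1\lesssim\|V\|_*\,r\sqrt{\log\log(1/r)}$.\\
c) If $X$ is $\RCD^*(K,N)$ with $N<\infty$ and $V\in\KK^1(X)$, then $[u_1]_1\lesssim\sqrt N\,\|V\|_*$.
\end{Theorem}

\begin{proof}
Let $h_j:=2^{-j}$, and let $J\geq0$ be the first index with $h_J\leq r^2$. Then
\begin{equation}\label{ud}
u_1=u_{h_J}+\sum_{j=1}^JP_{h_j}u_{h_j}.
\end{equation}

a) By \eqref{ud} and \eqref{heat},
$$
\osc_ru_1\lesssim Ar^\alpha+Ar\sum_{j=1}^Jh_j^{(\alpha-1)/2}\lesssim\frac{Ar^\alpha}{1-\alpha}.
$$
For $V\in\KK^\alpha(X)$ we can take $A=\sup_x\int_0^1s^{-\alpha/2}P_s|V|(x)ds$. For the converse let $V\geq0$; the other sign is treated in the same way. By Corollary \ref{cor}, $U\in C^{0,\alpha}(X)$. The Gaussian upper bound and the Bishop--Gromov inequality (see \cite[Section 2]{Jiang}) give $\sup_x\IE^x\dd(x,B_s)^\alpha=O(s^{\alpha/2})$ for $s\leq1$. Hence $u_s=U-P_sU+\int_0^sP_\sigma U\,d\sigma=O(s^{\alpha/2})$ uniformly on $X$.

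b) Here and in c) we may assume $V\geq0$ and $\|V\|_*=1$, so that $0\leq u_h\leq\sqrt h$ for $h\leq1$. The functions $g_j:=u_{h_j}/\sqrt{h_j}$ take values in $[0,1]$, and
$$
\sum_{j\geq1}P_{h_j}g_j=\sum_{j\geq1}h_j^{-1/2}\int_{h_j}^{2h_j}P_sV\,ds\leq\sqrt2 .
$$
Let $\dd(x,y)\leq r$ and $p_j:=\max(P_{h_j}g_j(x),P_{h_j}g_j(y))$, so that $\sum_jp_j\leq3$. By \eqref{ud} and Lemma \ref{basic} b),
$$
|u_1(x)-u_1(y)|\lesssim r+r\sum_{j=1}^JL(p_j).
$$
Distinguishing $p\leq1/J$ from $p>1/J$, we see that $L(p)\leq(p+1/J)\sqrt{\log(eJ)}$. The claim follows, as $J\lesssim\log(1/r)$.

c) The parabolic Harnack inequality \cite[Theorem 1.3]{Jiang} implies, for $0<s<s'\leq4$,
\begin{equation}\label{ly}
P_sV(x)\leq(s'/s)^{N/2}\exp\Big(\frac{C\dd(x,y)^2}{s'-s}\Big)P_{s'}V(y).
\end{equation}
With the Lipschitz function $\chi(\sigma):=2\sigma(1-\sigma^2)_+$ on $[0,\infty)$, put
$$
v:=\int_0^1u_s\,ds=\int_0^1\chi(\sigma)P_{\sigma^2}V\,d\sigma .
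$$
By \eqref{ut}, $[u_1-v]_1\lesssim1$. So it suffices to show $v(x)-v(y)\lesssim\sigma_0:=\sqrt N\dd(x,y)$, and as $0\leq v\leq1$ we may assume $0<\sigma_0\leq1$. Let $\tau:=\dd(x,y)/\sqrt N\leq\sigma_0$. For $\sigma_0\leq\sigma\leq1$, \eqref{ly} gives $P_{\sigma^2}V(x)\leq e^{C\sigma_0/\sigma}P_{(\sigma+\tau)^2}V(y)$, and hence
$$
\chi(\sigma)P_{\sigma^2}V(x)\leq\big(\chi(\sigma+\tau)+C\sigma_0\big)P_{(\sigma+\tau)^2}V(y).
$$
Integrating, we obtain
$$
v(x)\leq u_{\sigma_0^2}(x)+v(y)+C\sigma_0\int_0^2P_{\sigma^2}V(y)\,d\sigma\leq v(y)+C\sigma_0,
$$
because the last integral is at most $\frac12(\|V\|_*+3\kappa_V(1))\leq2$.
\end{proof}

Parts b) and c) are optimal.

\begin{Theorem}\label{lower}
a) Let $X$ be the $\RCD(0,\infty)$ space $\IR^2$ with the Euclidean distance and the measure $e^{-z^2/2}dz\,dy$. Let $\varrho$ be a positive function with $\varrho(r)=o(r\sqrt{\log\log(1/r)})$ as $r\to0$. Then there is $0\leq V\in\KK^1(X)$ such that
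$$
\limsup_{r\to0}\frac{\osc_r(e^{-tH_V}1)}{\varrho(r)}=\infty\quad\text{for all $t>0$.}
$$
In particular, \eqref{smooth} with $\alpha=1$ fails for some $V\in\KK^1(X)$.\\
b) For every integer $N\geq2$ there is a bounded $V\geq0$ on the Euclidean space $\IR^N$ with $\|V\|_*\leq1$ and $\sqrt N\lesssim1+[e^{-H_V}1]_1$.
\end{Theorem}

\begin{proof}
a) For large $z$, the Ornstein--Uhlenbeck coordinate acts as a clock. We therefore begin with a time-dependent potential on the line. Let $p_s(y):=(4\pi s)^{-1/2}e^{-y^2/4s}$. For an integer $\beta\geq2$ put
$$
I:=[\beta,\beta+1],\qquad q:=\int_Ip_1(y)\,dy,\qquad r=r_\beta:=e^{-1/q}.
$$
Then $\int_{r^2}^1ds/s=2/q$ and $\log\log(1/r)\lesssim\beta^2$. Let $W_0(s,y):=s^{-1/2}$ if $r^2<s<1$ and $y/\sqrt s\in I$, and $W_0(s,y):=0$ otherwise.

\emph{Step 1.} We claim that for all $s_0,y_0\in\IR$,
\begin{equation}\label{W1}
\int_{s_0}^\infty(s-s_0)^{-1/2}\int_\IR p_{s-s_0}(y-y_0)W_0(s,y)\,dy\,ds\lesssim1 .
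\end{equation}
The times $s\leq2|s_0|$ contribute at most $\int_0^{2|s_0|}|s-s_0|^{-1/2}s^{-1/2}ds\lesssim1$. For the other $s\in(r^2,1)$ we have $s/2\leq s-s_0\leq3s/2$. With $\xi:=y_0/\sqrt s$, the $s$-integrand is then $\lesssim Q(s)/s$, where
$$
Q(s):=\int_I\exp\Big(-\frac{(v-\xi)^2}{4(1-s_0/s)}\Big)dv\leq e^{-\operatorname{dist}(\xi,I)^2/6}.
$$
We split these times into three sets.
\begin{itemize}
\item If $|\xi|\geq\beta/2$, then $ds/s=2|d\xi|/|\xi|\leq2|d\xi|$, so the contribution is $\lesssim1$.
\item If $|\xi|\leq1/\beta$ and $s\geq\beta^2|s_0|$, then $(v-\xi)^2/(1-s_0/s)\geq(v^2-3)(1-\beta^{-2})\geq v^2-6$ on $I$. So $Q(s)\lesssim q$, and the contribution is $\lesssim1$.
\item The remaining times satisfy $|\xi|<\beta/2$, and either $|\xi|>1/\beta$ or $2|s_0|<s<\beta^2|s_0|$. They have $ds/s$-measure $\lesssim\log\beta$, and $Q(s)\leq e^{-\beta^2/24}$ there.
\end{itemize}
This proves \eqref{W1}.

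\emph{Step 2.} Where $W_0\neq0$ we have
$$
\frac{p_s(y-r)}{p_s(y)}=\exp\Big(\frac{2yr-r^2}{4s}\Big)\geq1+\frac{\beta r}{4\sqrt s}.
$$
Hence
\begin{equation}\label{W2}
\int_0^1\int_\IR\big(p_s(y-r)-p_s(y)\big)W_0(s,y)\,dy\,ds\geq\frac{\beta rq}{4}\int_{r^2}^1\frac{ds}{s}=\frac{\beta r}2 .
\end{equation}
Choose $W\in C_c^\infty(\IR^2)$ with $0\leq W\leq W_0$ for which the integral in \eqref{W2} is at least $\beta r/3$. It also satisfies \eqref{W1}.

\emph{Step 3.} Define $\widetilde W\in C_c^\infty(\IR^2)$ by $\widetilde W(z,y):=W(-\log z,y)$ for $z>0$ and $\widetilde W(z,y):=0$ for $z\leq0$. Let $V_R(z,y):=\widetilde W(z/R,y)$. Under $\IP^{(z,y_0)}$ the two coordinates of $B_s$ are independent, and the first is Gaussian with mean $e^{-s}z$ and variance at most $1$. Hence, as $R\to\infty$,
$$
P_sV_R(z,y_0)=\int_\IR p_s(y-y_0)\widetilde W(e^{-s}z/R,y)\,dy+O(1/R),
$$
uniformly in $s,z,y_0$. Here $\widetilde W(e^{-s}z/R,y)$ equals $W(s_0+s,y)$ if $z=Re^{-s_0}$, and $0$ if $z\leq0$. By Steps 1 and 2, for large $R$ the potential $V_R$ satisfies $\|V_R\|_*\lesssim1$ and $u_1(R,r)-u_1(R,0)\geq\beta r/4$.

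We may assume $\varrho(r)\geq r$. The seminorms $V\mapsto\osc_{r_\beta}u_1/\varrho(r_\beta)$ are continuous on $\KK^1(X)$, and we have just shown that their norms tend to infinity with $\beta$. By the Banach--Steinhaus theorem they are unbounded at some $V$, hence at $V_+$ or at $V_-$. Corollary \ref{cor} a) completes the proof.

b) Let $V(y):=1/|y|$ if $\varepsilon<|y|<1$ and $y_1>|y|/2$, and $V(y):=0$ otherwise. Let $p_s$ now be the heat kernel of $\IR^N$, and let $k(y):=(4\pi)^{-N/2}(|y|/2)^{1-N}$. Then
$$
\int_0^\infty s^{-1/2}p_s(y)\,ds=\Gamma\big(\tfrac{N-1}2\big)k(y),\qquad\int_0^\infty\frac{|y|}{2s}\,p_s(y)\,ds=\Gamma\big(\tfrac N2\big)k(y),
$$
and $I_\varepsilon:=\int kV\,dy\to\infty$ as $\varepsilon\to0$. In $\int k(x-y)V(y)dy$, the region $|y|\leq2|x|$ contributes $O_N(1)$ by scaling. Outside it, $k(x-y)=k(y)(1+O_N(|x|/|y|))$. Thus $\|V\|_*\leq\Gamma(\frac{N-1}2)I_\varepsilon+O_N(1)$. On the other hand,
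$$
\partial_1u_1(0)=\int_0^1\int\frac{y_1}{2s}\,p_s(y)V(y)\,dy\,ds\geq\tfrac12\Gamma\big(\tfrac N2\big)I_\varepsilon-O_N(1).
$$
Since $\sqrt N\lesssim\Gamma(\frac N2)/\Gamma(\frac{N-1}2)$, we get $\sqrt N\|V\|_*\lesssim[u_1]_1$ for small $\varepsilon$. Multiply $V$ by a constant so that $\|V\|_*=c$. Then $\kappa_V(1)\leq c$, and Theorem \ref{main} a) gives the claim.
\end{proof}

\begin{Remark}\label{corr}
For $\alpha=1$, $K=0$, $t=1$ and $V\geq0$, the Lipschitz constant stated in the main theorem of \cite{G} (we refer to the arXiv version) is at most $2^{-1/2}+\sqrt2\,\|V\|_*$. By Theorem \ref{lower} b), this bound cannot hold for large $N$. The step that fails in the proof is the one which moves a supremum over $x$ out of a time integral. The mapping property \eqref{smooth} asserted there is correct for all $\alpha\in(0,1]$ and $N<\infty$, by Theorem \ref{upper}.
\end{Remark}

\section{Application to molecular Schr\"odinger operators}\label{mol}

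Let $X=\IR^{3m}$. A molecule with $m$ electrons, and with nuclei of charges $Z_1,\dots,Z_l\geq0$ at $\mathbf R_1,\dots,\mathbf R_l\in\IR^3$, has the potential
$$
V=-\sum_{j=1}^m\sum_{i=1}^l\frac{Z_i}{|\mathbf x_j-\mathbf R_i|}+\sum_{1\leq i<j\leq m}\frac1{|\mathbf x_i-\mathbf x_j|}.
$$
As in \cite{HHS,FHHS}, we write $V=\Delta F$ in the sense of distributions, where
$$
F:=-\frac12\sum_{j=1}^m\sum_{i=1}^lZ_i|\mathbf x_j-\mathbf R_i|+\frac14\sum_{1\leq i<j\leq m}|\mathbf x_i-\mathbf x_j| .
$$
Put $Q:=m(m+\sum_iZ_i)$. Then $u_t=P_tF-F$, so $[u_t]_1\leq2[F]_1\leq Q$. On $\IR^3$ one has $P_s(|\cdot|^{-1})\leq(\pi s)^{-1/2}$, so $\kappa_V(t)\leq2Q\sqrt t$. For $t\leq t_0:=(c/2Q)^2$ we can apply \eqref{holder}, and $\|P^V_t1\|_\infty\leq2$. The semigroup property now gives:

\begin{Corollary}
For all $t>0$ and $\Phi\in L^\infty(\IR^{3m})$,
$$
[e^{-tH_V}\Phi]_1\leq\Big(\frac1{\sqrt{2t}}+CQ\Big)e^{CQ^2t}\,\|\Phi\|_\infty,
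$$
with an absolute constant $C$. In particular, the bound is independent of the positions of the nuclei.
\end{Corollary}

Since $e^{-tH_V}:L^p\to L^\infty$ is bounded \cite{Simon}, so is $e^{-tH_V}:L^p(\IR^{3m})\to C^{0,1}(\IR^{3m})$, for all $p\in[1,\infty]$ and $t>0$. The proof of Theorem \ref{main} uses only the Markov property, discrete martingales and \eqref{heat}, which in Euclidean space expresses the parallel coupling, the mirror coupling and the Gaussian variance bound. So this is a probabilistic proof, as asked for in \cite{G}. The class $\KK^1$ misses the Coulomb potential because it estimates the gradient of $\int_0^tP_sV\,ds$ through $|V|$ at each time $s$ separately. The resulting integral diverges logarithmically, although the gradient itself is bounded.

Finally, let $V=\sum_jV_j(\mathbf x_j)+\sum_{i<j}V_{ij}(\mathbf x_i-\mathbf x_j)$, with $V_j,V_{ij}\in L^{q,\infty}(\IR^3)+L^\infty(\IR^3)$ and $3/2<q<3$. Then $\|P_s|V|\|_\infty=O(s^{-3/(2q)})$ for $s\leq1$, so \eqref{morrey} holds with $\alpha=2-3/q$. Thus \eqref{smooth} holds at the endpoint of the range $\alpha<2-3/q$ covered in \cite{G}, even for weak-$L^q$ interactions.

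\end{document}
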